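\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tO}{\widetilde O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
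\newcommand{\re}{\operatorname{Re}}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{The optimal estimate of the chaotic set near a single resonance of a near-integrable Hamiltonian system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a real-analytic near-integrable Hamiltonian system with $N\ge3$ degrees of freedom in a $\sqrt\eps$-neighborhood of a single resonance. The only assumption is Kolmogorov's non-degeneracy of the unperturbed Hamiltonian. We prove that Lagrangian invariant tori fill this neighborhood up to a set of measure $O(\eps\log^N(1/\eps))$. The perturbation is arbitrary, the resonance may be light-like, no twist condition is imposed, and neighborhoods of separatrices are included.

We also prove that this estimate is optimal, including the power of the logarithm. Near a light-like resonance a set of such measure can leave the domain of the system as a result of repeated passages through weak resonances. If the resonance is nowhere light-like and the averaged potential is nowhere constant, the logarithmic factor is absent.
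\end{abstract}

\section{Motion along a light-like resonance}

Consider the system with $N=n+1\ge3$ degrees of freedom, actions $(y,p)\in\mR^n\times\mR$, angles $(x,q)\in\mT^n\times\mT$ and Hamiltonian $H_0+\eps\cos q+\eps V(x)$, where
\begin{equation}\label{example}
 H_0=py_1+\tfrac12(y_2^2+\dots+y_n^2).
\end{equation}
The Hessian of $H_0$ is non-degenerate and indefinite. For $V=0$ the system is integrable: $\dot q=y_1$, $\dot p=\eps\sin q$. Near the resonance $y_1=0$ there is no pendulum. Instead the action $p$ oscillates with the large amplitude $\eps/|y_1|$.

The frequencies of the angles $x$ are $p,y_2,\dots,y_n$. Hence an orbit which starts at a distance of order $\eps/|y_1|$ from a second resonance $l_1p+l_2y_2+\dots+l_ny_n=0$ crosses it again and again. Integration over $\eps<|y_1|<\sqrt\eps$ shows that such orbits occupy a measure of order $\eps\log(1/\eps)$. An analytic function $V$ can have about $\log^n(1/\eps)$ harmonics which exceed a fixed power of $\eps$. This suggests a chaotic set of measure $\eps\log^N(1/\eps)$.

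The count is only heuristic. In this paper we prove that this order is attained, and that it is not exceeded near any single resonance of any non-degenerate analytic system.

\section{Tori near resonances}

Consider the system with the symplectic structure $dY\wedge dX$ and the Hamiltonian
\begin{equation}\label{ham}
 H=H_0(Y)+\eps H_1(Y,X)+O(\eps^2),\qquad Y\in\DD\subset\mR^N,\quad X\in\mT^N .
\end{equation}
It is assumed real-analytic: all terms are holomorphic, and the estimate $O(\eps^2)$ holds, in a complex neighborhood of $\DD\times\mT^N$ independent of $\eps$. We put $\nu=H'_{0}$ and suppose that
\begin{equation}\label{nondeg}
 \det H_0''\ne0\quad\mbox{in }\DD .
\end{equation}

The tori of the classical KAM theory leave uncovered a set of measure $O(\sqrt\eps)$ \cite{Nei,Poe82}. Much of this set is filled with other tori, which are created by resonances. Arnold, Kozlov and Neishtadt \cite{AKN} conjectured that in a generic system with $N\ge3$ the set free of all tori has measure of order $\eps$.

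Medvedev, Neishtadt and Treschev \cite[Theorem 2]{MNT} obtained the bound $C\eps$ in a part $\DD_0$ of the oscillatory domain of a single resonance $\langle K^0,\nu\rangle=0$. They assume that $K^0$ is not light-like, that is, $\langle K^0,H_0''K^0\rangle\ne0$. The domain $\DD_0$ is obtained by removing neighborhoods of the separatrices and of the tori without twist. The removed part still has measure of order $\sqrt\eps$, and the extension up to the separatrices is left open in a remark to that theorem. Tori near a separatrix were later studied in \cite{Med}.

Biasco and Chierchia \cite{BC} developed a KAM theory which works near the separatrices of all single resonances simultaneously. For $\frac12|Y|^2+\eps f(X)$ with generic $f$ they proved that the total measure of the set free of tori is $O(\eps\log^{11N+4}(1/\eps))$. An extension to convex $H_0$, again for generic $f(X)$, is outlined in \cite{BBCZ}. In these works there are no light-like vectors, and the averaged potentials are Morse functions.

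Without convexity the actions can drift quickly along a light-like resonance. These are the superconductivity channels of Nekhoroshev \cite{Nek}; see also \cite{BK}, and \cite{Ind} for stability times in the indefinite case. In the example above such a direct drift involves only the set $|y_1|\le C\eps$, of measure $O(\eps)$.

\section{The chaotic set at a single resonance}

Fix a vector $K^0\in\mZ^N$ with relatively prime components, a compact set $\BB\subset\DD$ and a number $R\ge1$. We put
$$
 \Sigma=\{Y\in\DD:\langle K^0,\nu(Y)\rangle=0\},\qquad \AAA=\langle K^0,H_0''K^0\rangle,
$$
$$
 \ZZ_\eps=\{(Y,X)\in\BB\times\mT^N:\ |\langle K^0,\nu(Y)\rangle|\le R\sqrt\eps\}.
$$
For large $R$ the zone $\ZZ_\eps$ contains the whole oscillatory domain over $\BB$, with its separatrices. The averaged potential ${\bf u}(Y,q)$, $q=\langle K^0,X\rangle$, is the sum of the harmonics of $H_1$ which are multiples of $K^0$.

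By a KAM-torus we mean a real-analytic Lagrangian invariant torus in $\DD\times\mT^N$, of any homotopy type, which carries a quasi-periodic motion with Diophantine frequencies. The \emph{chaotic set} $\NN_\eps$ consists of the points of $\ZZ_\eps$ which lie on no KAM-torus. The (outer) Lebesgue measure is denoted by $\mu$.

\begin{theo}\label{th:upper}
Let $N\ge3$ and let the real-analytic system (\ref{ham}) satisfy (\ref{nondeg}).

{\rm(a)} There are $C,\eps_0>0$ such that
$$
 \mu(\NN_\eps)\le C\eps\log^N(1/\eps),\qquad 0<\eps\le\eps_0 .
$$

{\rm(b)} If for each $Y\in\Sigma\cap\BB$ we have $\AAA(Y)\ne0$ and ${\bf u}(Y,\cdot)$ is not constant, then $\mu(\NN_\eps)\le C\eps$.

{\rm(c)} If $\AAA\equiv0$ on $\Sigma$, the constants in {\rm(a)} depend on the perturbation only through its bounds in a fixed complex neighborhood.
\end{theo}

To formulate the converse statement we return to (\ref{example}), with $K^0=(0,\dots,0,1)$ and
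$$
 \DD=\{|y|<2,\ |p-2|<3/2\},\qquad \BB=\{|y|\le1,\ |p-2|\le1\}.
$$
Here $\AAA\equiv0$. Let $\|\cdot\|$ be the supremum norm in the complex domain $|y|<3$, $\dist(p,[\frac12,\frac72])<\frac14$, $|\im X|<1$. Let $\XX$ be the closure in this norm of the set of functions $\cos q+V$, where $V$ is a real polynomial in $Y$, a trigonometric polynomial in $X$, and has zero average in $x$.

For $H=H_0+\eps H_1$ let $\EE_\eps(H_1)$ be the set of points of $\ZZ_\eps$ whose trajectories reach the region $|p-2|>3/2$ while $|y|<2$. These points belong to no invariant subset of $\DD\times\mT^N$. In particular $\EE_\eps(H_1)\subset\NN_\eps$.

\begin{theo}\label{th:lower}
Let $N\ge3$ and let $H_0$ be given by (\ref{example}).

{\rm(a)} There is $c>0$ such that for each small $\eps$ some $H_1\in\XX$ with $\|H_1\|\le2$ satisfies
$$
 \mu(\EE_\eps(H_1))\ge c\,\eps\log^N(1/\eps).
$$

{\rm(b)} Let $\phi(\eps)>0$ tend to $0$ as $\eps\to0$, arbitrarily slowly. Then for all $H_1$ in a residual subset of $\XX$
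$$
 \limsup_{\eps\to0}\frac{\mu(\EE_\eps(H_1))}{\phi(\eps)\,\eps\log^N(1/\eps)}=\infty .
$$
\end{theo}

Thus the bound in Theorem \ref{th:upper}(a) cannot be replaced by any function of smaller order, even with a constant which depends on the system.

\begin{rem}\rm
The hypotheses of Theorem \ref{th:upper}(b) hold over the domain $\DD_0$ of \cite{MNT}. So this part contains the measure estimate of \cite[Theorem 2]{MNT} and extends it to the neighborhoods removed there. Critical points of the potential may be degenerate and may bifurcate.
\end{rem}

\begin{rem}\rm
As in \cite{MNT}, the resonance is fixed. We do not control the dependence of $C$ on $K^0$, and we do not prove an upper bound for the union of all resonances. Theorem \ref{th:lower} shows that such a bound cannot be $O(\eps)$ under condition (\ref{nondeg}) alone. It does not contradict the conjecture of \cite{AKN} for generic systems, since (\ref{example}) is special.
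\end{rem}

\section{Preliminaries}\label{sec:prel}

Sections \ref{sec:prel}--\ref{sec:aver} are devoted to Theorem \ref{th:upper}, and Section \ref{sec:escape} to Theorem \ref{th:lower}. The longer proofs are collected in Section \ref{sec:proofs}, and lemmas on analytic functions in Section \ref{sec:tech}.
\begin{itemize}
\item We put $N=n+1$ and $L=\log(1/\eps)$. The parameter $\eps$ is always small.
\item The letters $c,C$ denote positive constants which may change from line to line.
\item $|\cdot|$ is the maximum norm, $|\cdot|_1$ is the sum of moduli of the components, and $\langle\cdot\rangle_x$ is the average in $x$.
\end{itemize}

{\bf(a)}. After an integer linear change of variables, $K^0=(0,\dots,0,1)$. We write $Y=(y,p)$, $X=(x,q)$, $\nu=(\xi,\alpha)\in\mR^n\times\mR$. Then $\Sigma=\{\alpha=0\}$ and $\AAA=H''_{0\,pp}$.

{\bf(b)}. By (\ref{nondeg}), $(\xi,\alpha)$ are local coordinates. By compactness it is enough to treat the part of $\ZZ_\eps$ near one point of $\Sigma\cap\BB$, where $\xi$ runs over a small cube $\Xi$. Let $\AAA(\xi)$ and $u(\xi,q)$ be the restrictions to $\Sigma$ of $\AAA$ and ${\bf u}-\langle{\bf u}\rangle_q$. For real $\xi$ we put
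$$
 A(\xi)=|\AAA(\xi)|,\qquad \eta(\xi)=\max_{q\in\mT}|u(\xi,q)| .
$$
Both functions may vanish, even identically.

{\bf(c)}. By Lemma \ref{lem:radius}, if $\Xi$ is small, there are $s>0$ and a 1-Lipschitz function $r_0:\Xi\to[0,c]$ such that $\mu\{r_0\le t\}\le Ct$ and
\begin{equation}\label{r0}
 |\AAA(\xi)-\AAA(\xi_0)|\le A(\xi_0)/2,\qquad |u(\xi,q)|\le C\eta(\xi_0)
\end{equation}
for $\xi_0\in\Xi$ and complex $\xi,q$ with $|\xi-\xi_0|<r_0(\xi_0)$, $|\im q|<s$. In the case of Theorem \ref{th:upper}(c) we take instead $\eta\equiv1$ and a small constant $r_0$. Then (\ref{r0}) holds trivially. With this choice all constants below have the uniformity stated in (c).

\section{The local estimate}

For $M\ge1$ we put
$$
 r_M(\xi)=\min\Big\{r_0(\xi),\ \frac cM\min_{l\in\mZ^n,\ 0<|l|_1\le M}|\langle l,\xi\rangle|\Big\}
$$
with a small $c$. This function is 1-Lipschitz and does not increase with $M$. Since $n\ge2$,
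\begin{equation}\label{rM}
 \mu\{\xi\in\Xi:r_M(\xi)\le t\}\le Ct+\sum_{0<|l|_1\le M}\frac{CMt}{|l|}\le CM^nt .
\end{equation}

\begin{prop}\label{prop:local}
There are $C_1,c_1>0$ and $\gamma\in(0,1)$ with the following property. Let $\xi_0\in\Xi$, $C_1\sqrt\eps\le r\le r_M(\xi_0)$,
$$
 \kappa=\frac\eps{r^2},\qquad m=\min\Big\{1,\frac{\kappa}{A(\xi_0)\eta(\xi_0)}\Big\},
$$
and suppose that
\begin{equation}\label{M}
 M\ge C_1\log(1/\kappa)+C_1\log^{C_1}(3/m).
\end{equation}
Then the points of $\{|\xi-\xi_0|\le c_1r,\ |\alpha|\le c_1r\}\times\mT^N$ which lie on no KAM-torus have measure at most $C\eps r^{n-1}m^\gamma$.
\end{prop}

Let us deduce Theorem \ref{th:upper}. Put $r_*(\xi)=\sqrt{\eps/(A\eta)}\in[c\sqrt\eps,\infty]$. Fix $a$ with $2a\gamma>n$, and let $R_1=\max\{C_1,R/c_1\}$, $M_0=2C_1L$. There are three kinds of points $\xi\in\Xi$.

(1) $r_{M_0}\ge M_0^ar_*$. We take the largest $M=2^jM_0$ such that $r_M\ge M^ar_*$, and put $r=M^ar_*$. Then $m=M^{-2a}$.

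(2) $R_1\sqrt\eps\le r_{M_0}<M_0^ar_*$. We take $M=M_0$, $r=r_{M_0}$. Then $M^{-2a}\le m\le1$.

(3) $r_{M_0}<R_1\sqrt\eps$. By (\ref{rM}) the part of $\ZZ_\eps$ over these points has measure at most $C\eps M_0^n$.

In cases (1) and (2) we have $r\ge R_1\sqrt\eps$ and $r_{2M}\le2^ar$. Condition (\ref{M}) holds because $\kappa\ge\eps$ and $m\ge M^{-2a}$.

Consider the points of one of these two kinds with a given $M$ and with $r\in[t,2t]$, and choose a maximal $c_1t$-separated subset of them. The $c_1t$-neighborhood of this subset in $\Xi$ lies in $\{r_{2M}\le Ct\}$. By (\ref{rM}) the subset has at most $CM^nt^{1-n}$ elements. We apply Proposition \ref{prop:local} to each of them. The part of $\NN_\eps$ over the points considered has measure at most $C\eps M^{n-2a\gamma}$ in case (1), and at most $C\eps M_0^n$ in case (2). There are $O(L)$ dyadic values of $t$. Therefore
$$
 \mu(\NN_\eps)\le C\eps L\sum_{j\ge0}(2^jM_0)^{n-2a\gamma}+C\eps LM_0^n\le C\eps L^{n+1}.
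$$
This proves (a) and (c).

In case (b) we have $c\sqrt\eps\le r_*\le C\sqrt\eps$, and we take for $M_0$ a large constant. For points of kind (1) we have $\kappa\ge cM^{-2a}$, so (\ref{M}) still holds, and for each $M$ only $O(1)$ values of $t$ occur. Their contribution is $O(\eps)$. At all other points $r_{M_0}\le C\sqrt\eps$, and by (\ref{rM}) they also contribute $O(\eps)$. \qed

\section{The averaged system}\label{sec:aver}

We reduce Proposition \ref{prop:local} to two statements on an integrable system. We use P\"oschel's Normal Form Lemma \cite{Poe93} in the following form.

\smallskip
{\it Let $H_0+f$ be real-analytic for $Y$ in the complex ball of radius $\varrho$ about a real point $Y^0$ and $|\im X|<s$. Let the norm of $H_0''$ be at most $C_0$, and let $\sum_K\sup|f^K|\exp(s|K|_1)\le\epsilon\le c\varrho^2$. Suppose that $Ms\ge6$ and $|\langle K,\nu(Y^0)\rangle|\ge2C_0M\varrho$ for all $K\notin\mZ K^0$, $|K|_1\le M$. Then there is a real-analytic near-identity symplectic change, defined on the domain with parameters $\varrho/2$, $s/6$, which moves the actions by at most $C\epsilon/\varrho$ and gives the Hamiltonian $H_0+g+f_*$. Here $g$ contains only harmonics from $\mZ K^0$ and differs by at most $C\epsilon^2/\varrho^2$ from the sum of such harmonics of $f$ of order at most $M$, while $|f_*|\le\epsilon\exp(-Ms/6)$.}
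\smallskip

We apply this at the point $Y^0\in\Sigma$ with coordinate $\xi_0$, with $\varrho=Cr$. Then we substitute $Y^0+rY$ for $Y$ and divide the Hamiltonian by $r^2$. Up to a constant and a change of the time unit we obtain
\begin{equation}\label{scaled}
 \langle\omega,y\rangle+F(y,p,q)+f(Y,X),\qquad F=h(Y)+g(Y,q),\qquad |f|\le\exp(-cM).
\end{equation}
Here $\omega=\xi_0/r$, $h(0)=0$, $h'(0)=0$, and $h''$, $(h'')^{-1}$ are bounded. No estimate below depends on the size of $\omega$.

From now on $(\xi,\alpha)=h'(Y)$ are the rescaled frequencies, $\AAA$ and $u$ are functions of the rescaled $\xi$, and $A=A(\xi_0)$, $\eta=\eta(\xi_0)$ are numbers. We decrease $s$. By (\ref{r0}) and (\ref{M}), in the complex domain $|\xi|,|\alpha|<1$, $|\im X|<s$ we have
\begin{gather}
 h''_{pp}=\AAA(\xi)+O(\alpha),\qquad |\AAA(\xi)-\AAA(0)|\le A/2,\qquad |u|\le C\eta,\label{hpp}\\
 g=\kappa\bar g(Y)+\kappa u(\xi,q)+O(\kappa|\alpha|+\kappa^2),\qquad g,\ g'_Y=O(\kappa).\label{g}
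\end{gather}

For $f=0$ the system is integrable. By an \emph{orbit} we mean a closed component of a curve $F(y,\cdot,\cdot)=E$, $y=\mathrm{const}$, which lies in $\{|\xi|,|\alpha|\le1/2\}$ and contains no critical points. Let $T$ be its period and $\rho=\oint(\omega+F'_y)\,dt$ the increment of $x$ over the period. The corresponding invariant $N$-torus has frequencies
$$
 \Omega(y,E)=(\rho,2\pi)/T .
$$
We call the orbit \emph{$t$-nondegenerate} if $|F'_p|+|F'_q|\ge t$ on it and
\begin{equation}\label{russ}
 \max_{|{\bf j}|_1\le n}|\partial^{\bf j}_{y,E}\langle k,\Omega\rangle|\ge t|k|\qquad\mbox{for all }k\in\mR^N .
\end{equation}

The next statement is a quantitative form of R\"ussmann's theorem \cite{Rus}.

\begin{prop}\label{prop:kam}
There is $a_0=a_0(N)$ such that for small $t$ and $|f|\le t^{a_0}$ the following holds. The points $(Y,X)$ for which $(y,p,q)$ belongs to a $t$-nondegenerate orbit lie on KAM-tori of (\ref{scaled}), except for a set of measure at most $t$.
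\end{prop}

\begin{prop}\label{prop:twist}
There are $c,C>0$ and $\gamma\in(0,1)$ such that for small $\kappa$ and
$$
 t=\kappa^C\exp(-\log^C(3/m))
$$
the points $(y,p,q)$ with $|\xi|,|\alpha|\le c$ belong to $t$-nondegenerate orbits, except for a set of measure at most $C\kappa m^\gamma$.
\end{prop}

If $C_1$ is large, (\ref{M}) gives $|f|\le t^{a_0}$. Since $m\ge c\kappa$, we may assume $t\le\kappa^2\le C\kappa m^\gamma$. The normalizing change preserves volume and moves the rescaled actions by $O(\kappa)$. So the image of $\{|\xi|,|\alpha|\le c\}\times\mT^N$ contains the same set with $c/2$ in place of $c$. In the original variables the exceptional measure is at most $Cr^N\kappa m^\gamma=C\eps r^{n-1}m^\gamma$. This gives Proposition \ref{prop:local}.

\section{Escape along a light-like resonance}\label{sec:escape}

Here $H_0$ is (\ref{example}), $\hat y=(y_2,\dots,y_n)$ and $\xi=(p,\hat y)$. The other notation is independent of the two previous sections.

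\begin{prop}\label{prop:escape}
Let $H_1=\cos q+V$ with a polynomial $V$ as in the definition of $\XX$. There is $c>0$ such that for each small $\eps$ some $\widetilde H_1\in\XX$ satisfies
$$
 \|\widetilde H_1-H_1\|\le\eps^{1/4},\qquad \mu(\EE_\eps(\widetilde H_1))\ge c\eps L^N .
$$
\end{prop}

For $V=0$ this gives Theorem \ref{th:lower}(a). For fixed $\eps$ the function $H_1\mapsto\mu(\EE_\eps(H_1))$ is lower semicontinuous, by continuous dependence of solutions and Fatou's lemma. Hence the sets
$$
 \{H_1\in\XX:\ \mu(\EE_\eps(H_1))>j\phi(\eps)\eps L^N\ \mbox{ for some }\eps<1/j\},\qquad j=1,2,\dots,
$$
are open. By Proposition \ref{prop:escape} they are dense. This gives Theorem \ref{th:lower}(b).

We turn to Proposition \ref{prop:escape}. The mechanism is scattering on resonances, see \cite{NV}. Independence of successive jumps is derived from expansion along curves of initial conditions. This idea is taken from Dolgopyat \cite{Dol}; see also \cite{BDZ}.

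\subsection{The model Hamiltonian}

For $l\in\mZ^n$ with $l_1>0$ the resonance $\langle l,\xi\rangle=0$ has the equation $p=p_l(y)$, where $p_l=-(l_2y_2+\dots+l_ny_n)/l_1$. We fix a small $\beta>0$ and put
$$
 \sigma=\eps^\beta,\qquad \lambda=\sigma^{3/2},\qquad B=\sigma^{-1/10},\qquad i_*=\lceil\sigma^{-2}B^3\rceil .
$$
We write $f\lesssim g$ or $f=\tO(g)$ if $|f|\le\sigma^{-C}g$ for small $\eps$, with $C$ depending only on $n$. The number $\beta$ is so small that all quantities $\tO(\eps^{0.1})$ below tend to zero.

\begin{prop}\label{prop:model}
There are a point $y^0=(0,\hat y^0)$ with $|y^0|<1/2$ and a number $\varrho\in(0,1/4)$ such that for small $\eps$ the following holds. For some $\widetilde H_1\in\XX$ with $\|\widetilde H_1-H_1\|\le\eps^{1/4}$, a symplectic change $O(\eps)$-close to the identity takes $H_0+\eps\widetilde H_1$, in the real domain $|y-y^0|<2\varrho$, $|p-2|<1.7$, to
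\begin{equation}\label{model}
 H_0+\eps\cos q+\eps^{3/2}\sigma W(x)+\eps^2G(Y,q,\eps)+O(\eps^{10}),\qquad W=-\sum_{l\in\LL}\frac{\sin\langle l,x\rangle}{l_1}.
\end{equation}
The derivatives of $G$ are bounded, and the remainder is estimated in $C^2$. The set $\LL$ consists of at least $cL^n$ primitive vectors with $l_1>0$, $|l|\le L$, and $|p_l-2|<3/4$ in this domain.
\end{prop}

Put $y_1=\eps b$. Let a prime denote the derivative in the slow time $\tau=\eps t$. Then
\begin{equation}\label{slow}
\begin{gathered}
 q'=b+O(\eps),\qquad p'=\sin q+O(\eps),\qquad \eps x'=\xi+O(\eps^2),\\
 b'=\sigma\eps^{-1/2}\sum_{l\in\LL}\cos\langle l,x\rangle+O(\eps),\qquad \hat y'=\tO(\eps^{1/2}).
\end{gathered}
\end{equation}
For $l\ne k$ the linear function $p_l-p_k$ has gradient at least $L^{-2}$. So the inequalities $|p_l-p_k|\ge L^{-4n}$ hold for all distinct $l,k\in\LL$ on at least a half of the cube $|\hat y-\hat y^0|\le\varrho$. We take initial values of $\hat y$ in this set. During a time $\tO(1)$ the vector $\hat y$ moves only by $\tO(\eps^{1/2})$.

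Let $\Delta=\min_{l\in\LL}|p-p_l|$. The time intervals on which $\Delta\le\eps^{0.4}$ are called \emph{windows}, and the remaining intervals are called \emph{gaps}. In gaps we use \emph{adiabatic variables}. They are introduced by the time-one map of the Hamiltonian
\begin{equation}\label{chi}
 \chi=\eps^{3/2}\sigma\sum_{j=0}^{20}(-D_0^{-1}D_1)^jD_0^{-1}W,\qquad D_0=\langle\xi,\partial_x\rangle,\quad D_1=y_1\partial_q+\eps\sin q\,\partial_p .
\end{equation}
For $b\lesssim1$ each operator $D_0^{-1}D_1$ gives a factor $\tO(\eps/\Delta^2)=\tO(\eps^{0.2})$. Thus $\chi\lesssim\eps^{3/2}/\Delta$. In this bound each differentiation in an angle costs a factor $\tO(1)$, and in an action $\tO(1/\Delta)$.

Our set $\SSS$ of initial conditions is defined in the adiabatic variables:
$$
 L^{5n}\le b\le B,\qquad |q|\le0.1,\qquad \tfrac12\le b(p_l-p)\le1\ \mbox{ for some }l\in\LL,
$$
with $\hat y$ as above and arbitrary $x$. The pieces with different $l$ are disjoint. Therefore
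\begin{equation}\label{S}
 \mu(\SSS)\ge c\eps L^n\int_{L^{5n}}^B\frac{db}b\ge c\eps L^N .
\end{equation}
In the original variables $\SSS$ lies in $\ZZ_\eps$. We show that at least a half of $\SSS$ reaches $|p-2|\ge1.6$.

\subsection{Passages through resonances}

Degenerate passages are excluded with the help of the function
$$
 d=\min_{l,k\in\LL}\min\Big\{\max\Big(\frac{|\sin q|}\lambda,\frac{|p-p_l|}{\lambda^2}\Big),\ \max\Big(\frac{|\cos q|}{\lambda^2},\frac{|p-\frac12(p_l+p_k)|}{\lambda^2}\Big)\Big\}.
$$
On $\SSS$ we have $d>2$. For a trajectory starting in $\SSS$ let $\tau_1<\tau_2<\dots$ be the \emph{crossings}, that is, the moments when $\Delta=0$. An initial segment of the trajectory is \emph{regular} if it contains at most $i_*$ crossings and on it
$$
 d\ge1,\qquad |p-2|\le1.65,\qquad 1/4\le b\le12B .
$$
If the resonance $l$ is crossed at $\tau_i$, we put
$$
 \theta_i=\langle l,x(\tau_i)\rangle+\frac\pi4\operatorname{sign}\sin q(\tau_i),\quad
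 a_i=\sigma\sqrt{\frac{2\pi}{l_1|\sin q(\tau_i)|}},\quad
 S_i=b_0+\sum_{j\le i}a_j\cos\theta_j ,
$$
where $b_0$ is the initial value of the adiabatic variable $b$. On a regular segment
\begin{equation}\label{ai}
 \sigma L^{-1/2}\le a_i\le C\sigma^{1/4}.
\end{equation}

\begin{prop}\label{prop:jumps}
On a regular segment $b=S_i+\tO(\eps^{0.1})$ in the gap after the $i$-th window, and $b=S_{i-1}+O(\sigma^{1/4})$ in the $i$-th window. On an interval without crossings $q$ increases by at most $2\pi$. Moreover, $b\ge1/3$ on the whole segment.
\end{prop}

If $\tau_i$ exists and $[0,\tau_i]$ is regular, let $d_i$ be the smallest of the numbers
$$
 \min_{[0,\tau_i]}d,\qquad \min_{[0,\tau_i]}20(1.7-|p-2|),\qquad \frac{|\sin\theta_j|}{\lambda^2},\qquad 12-\frac{S_j}{b_0}\qquad(1\le j<i).
$$
Otherwise $d_i=0$. Note that $\theta_i$ does not enter $d_i$.

The set $\SSS$ is foliated by circles on which all adiabatic variables except $x_1$ are constant. Take a uniformly distributed point on one such circle, and an independent number $\vartheta$ uniformly distributed in $(1,2)$. Let $I$ be the largest $i\le i_*$ with $d_i>\vartheta$, or $0$ if there is none. The random threshold smooths the stopping rule.

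\begin{prop}\label{prop:phases}
Let $\psi$ be a measurable $2\pi$-periodic function, $|\psi|\le1$, with average $\langle\psi\rangle$. Let $1\le i\le i_*$, and let $v_i$ be one of $1$, $a_i$, $a_i^2$, $a_iS_{i-1}$. Then
$$
 \mE\big[{\bf1}_{i\le I}\,v_i\,\psi(\theta_i)\big]=\langle\psi\rangle\,\mE\big[{\bf1}_{i\le I}\,v_i\big]+\tO(\eps^{0.1}).
$$
\end{prop}

\subsection{The random walk}

We sum these identities over $i\le i_*\lesssim1$. Since $i_*\lambda^2\to0$, we obtain, uniformly over the circles,
$$
 \mE S_I=b_0+o(1),\qquad \mE S_I^2=b_0^2+\tfrac12\mE\sum_{i\le I}a_i^2+o(1),
$$
$$
 \mP\big(|\sin\theta_i|\le2\lambda^2\mbox{ for some }i\le I\big)=o(1).
$$
By Proposition \ref{prop:jumps} and the definition of $d_i$ we have $0<S_I\le12b_0$. Hence $\mP(S_I\ge10b_0)\le1/9$. By (\ref{ai}), $\mP(I=i_*)\le CB^2L/(\sigma^2i_*)=o(1)$.

Suppose that none of these three events occurs. Then $d_{I+1}<2$, and up to the next crossing the restrictions on $b$ cannot be violated. Therefore the trajectory, while still regular, reaches $\{d\le2\}$ or $\{|p-2|\ge1.6\}$. This takes a time at most $Ci_*$.

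The set $\{d\le2\}$ is a union of $O(L^{2n})$ boxes. In the variables $q$ and $p$ the boxes of the first type have sides $O(\lambda)$ and $O(\lambda^2)$, and the corresponding velocities are $O(B)$ and $O(\lambda)$. The boxes of the second type have sides $O(\lambda^2)$ and velocities $O(B)$. So the flux of $\mu$ through their boundaries in the region $0<b\le12B$ is at most $C\eps L^{2n}B^2\lambda^2$. By Liouville's theorem the points which reach these boxes as above have measure at most
$$
 C\eps L^{2n}B^2\lambda^2i_*\le C\eps L^{2n}\sigma^{1/2}=o(\eps).
$$
Together with (\ref{S}) this proves Proposition \ref{prop:escape}. \qed

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:kam}}

In this proof the exponents $C$ depend only on $N$. A $t$-nondegenerate orbit has an embedded tubular neighborhood of width $t^C$, so its length is at most $t^{-C}$. It is covered by at most $t^{-C}$ discs in which the equation $F=E$ is solved for $p$ or $q$, holomorphically in $(y,E)$. Let time be counted from a fixed transversal in the $(p,q)$-plane. The action-angle variables are
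$$
 y,\qquad \frac1{2\pi}\oint p\,dq,\qquad x-\int\Big(F'_y-\frac1T\oint F'_y\,dt\Big)dt,\qquad \frac{2\pi}T\int dt ,
$$
where $dt=dq/F'_p=-dp/F'_q$. They are given by quadratures. Hence they and the inverse symplectic map are holomorphic and bounded by $t^{-C}$ in $t^C$-neighborhoods.

Thus for some $t_0=t^C\le t$ our set is covered by at most $1/t_0$ charts $G_0\times\mT^N$, where $G_0$ is a closed ball of radius at most 1, with the following properties. The Hamiltonian $E_0(I)+f_0(I,\ph)$ is holomorphic in the $t_0$-neighborhood of the chart. The derivatives of $E_0$ of orders $2,\dots,N+1$ are at most $1/t_0$ there. On $G_0$ the map $E_0'$ satisfies (\ref{russ}) in the variables $I$ with the constant $t_0$. It suffices to show that the exceptional measure in each chart is at most $t_0^2$.

We choose a large $a$, and then a much larger $a_1$. For large $a_0$ we have $|f_0|\le t_0^{a_1}$. Put $t_j=t_0^{(3/2)^j}$ and $s_j=t_0(1+2^{-j})/2$. Suppose that $E_j+f_j$ is defined for $I$ in the $t_j^{2a}$-neighborhood of a compact set $G_j$ and $|\im\ph|<s_j$, with $|f_j|\le t_j^{a_1}$. Let
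$$
 G_{j+1}=\{I\in G_j:\ |\langle K,E_j'(I)\rangle|\ge t_j^a\ \mbox{ for }K\in\mZ^N,\ 0<|K|_1\le t_j^{-2}\}.
$$
In the $2t_j^{3a}$-neighborhood of $G_{j+1}$ these divisors exceed $t_j^a/2$. We solve the homological equation for the harmonics $0<|K|_1\le t_j^{-2}$ and apply the time-one map of its solution. The Cauchy estimates give $E_{j+1}=E_j+\langle f_j\rangle_\ph$ and
$$
 |f_{j+1}|\le t_j^{2a_1-Ca}+t_j^{-C}\exp(-ct_j^{-2}t_02^{-j})\le t_{j+1}^{a_1}
$$
in the next domain. The change of variables is $t_j^{a_1/2}$-close to the identity in $C^1$.

By a cut-off, $\langle f_j\rangle_\ph$ extends from a neighborhood of $G_{j+1}$ to $G_0$ with $C^{N+1}$-norm at most $t_j^{a_1/2}$. So all $E_j$ extend to $G_0$ and satisfy (\ref{russ}) with the constant $t_0/2$. By the sublevel estimate of Pyartli \cite{Pya},
$$
 \mu\{I\in G_0:|\langle K,E_j'\rangle|\le\epsilon\}\le t_0^{-C}\epsilon^{1/n},\qquad K\in\mZ^N\setminus\{0\}.
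$$
Therefore $\mu(G_j\setminus G_{j+1})\le t_j^{a/n-C}\le t_j^3$.

The compositions of the changes converge on $\bigcap G_j\times\{|\im\ph|<t_0/2\}$. In the limit we obtain analytic Lagrangian invariant tori. Their frequencies $\lim E_j'(I)$ are Diophantine by the definition of $G_j$. Each composition preserves volume and the convergence is uniform on a compact set. So the union of the tori has measure at least $\mu(\bigcap G_j\times\mT^N)$. It lies in the $Ct_0^{a_1/2}$-neighborhood of the chart. Hence the uncovered part of the chart has measure $O(t_0^3)$. \qed

\subsection{Proof of Proposition \ref{prop:twist}}

Put $w=\sqrt{\kappa A\eta}$, so that $m=\min\{1,\kappa^2/w^2\}$. We may lose factors $\kappa^C$. Hence (\ref{russ}) may be checked in any parameters of which $(y,E)$ are functions with bounded derivatives. If $|F'_p|+|F'_q|\ge\kappa^C$ on the orbit, then the derivatives of $T$ are at most $\kappa^{-C}$, and $\Omega$ may be replaced by $(\rho,2\pi)$.

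\medskip
{\bf(a) Orbits far from the resonance.} Let $C_2$ be large. Take a complex initial point with frequencies $|\xi^0|<1/4$ and $C_2(w+\kappa)/4<|\alpha^0|<1/4$. We use $q$ as the independent variable on a real interval of length $2\pi$, so that $dp/dq=-g'_q/(\alpha+g'_p)$. As long as $|\alpha-\alpha^0|\le|\alpha^0|/2$ and $|\xi|\le1/2$, relations (\ref{hpp}) and (\ref{g}) give
$$
 \Big|\frac{d\xi}{dq}\Big|\le C\Big|\frac{dp}{dq}\Big|\le C\Big(\frac{\kappa\eta}{|\alpha^0|}+\kappa\Big)\le\frac C{C_2},
$$
$$
 \Big|\frac{d\alpha}{dq}\Big|\le C(A+|\alpha^0|)\Big|\frac{dp}{dq}\Big|\le C\Big(\frac{w^2}{|\alpha^0|}+\kappa\Big)\le\frac C{C_2}|\alpha^0| .
$$
So these bounds hold on the whole interval. Real solutions are closed, because $F$ is periodic in $q$ and strictly monotone in $p$ on the range swept.

We parametrize these orbits by $(\xi^0,\alpha^0)$ at $q=0$. Up to a common sign, $T=\int_0^{2\pi}dq/F'_p$ and $\rho=\int_0^{2\pi}(\omega+F'_y)\,dq/F'_p$. Hence
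$$
 \rho/T=\omega+\xi^0+O(1/C_2),\qquad \pm2\pi/T=\alpha^0(1+O(1/C_2)).
$$
Near a real value $\alpha_*$ we divide the last parameter and the last frequency by $\alpha_*$. By the Cauchy estimates the Jacobi matrix of the resulting map is close to the identity. This gives (\ref{russ}) with the constant $c|\alpha_*|\ge c\kappa$.

Thus all points with $|\xi|\le1/8$ and $C_2(w+\kappa)\le|\alpha|\le1/8$ belong to $\kappa^C$-nondegenerate orbits. Let $m_0$ be a small constant, chosen last. If $m\ge m_0$, the remaining strip has measure $O(\kappa)$ and the proof is finished. Below $m<m_0$. Then $w=\kappa/\sqrt m$ and $A,\eta\ge c\kappa$, and we have to treat the strip $|\alpha|\le2C_2w$.

\medskip
{\bf(b) The pendulum.} Changing the sign of the Hamiltonian if necessary, we assume $\AAA>0$. Let $(y(\zeta),p(\zeta))$ be the point with frequencies $(\zeta,0)$. We introduce $\zeta$ and $z$ by
$$
 y=y(\zeta),\qquad p=p(\zeta)+\ell z,\qquad \ell=w/A=\eta\sqrt m .
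$$
In our strip $|\alpha|\ll A$, so $\partial\alpha/\partial p\ge A/4$ by (\ref{hpp}). Hence each real point of the strip with small $\xi$ has this form, with $z=O(1)$ and $\zeta=\xi+O(\ell)$. Since $\det y'(\zeta)=\AAA(\zeta)/\det h''$, we have $dy\,dp\le Cw\,d\zeta\,dz$.

Let $|\zeta|<1/2$ and let $z$ lie in a large fixed complex disc. By (\ref{hpp}) and the Cauchy estimate, $\AAA(\xi)=\AAA(\zeta)+O(A\ell)$. Integrating $\partial\alpha/\partial p=h''_{pp}$, we get $\alpha=\AAA(\zeta)\ell z+O(A\ell^2)$. Now $A\ell^2=\kappa\eta$, $\ell/\eta=\sqrt m$ and $\kappa/\eta=Am$. So (\ref{g}) gives
$$
 F=\Lambda(\zeta)+\kappa\eta\Big(\frac{\AAA(\zeta)}{2A}z^2+\frac{u(\zeta,q)}\eta+O(\sqrt m)\Big)
$$
with a bounded function $\Lambda$. By the Morse lemma with parameters there is a holomorphic substitution $z=\sqrt{2A/\AAA(\zeta)}\,P+O(\sqrt m)$, depending on $\zeta$ and $q$, such that
$$
 F=\Lambda(\zeta)+\kappa\eta\,(P^2+U(\zeta,q)),\qquad U=u/\eta+O(\sqrt m).
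$$
The function $U$ is bounded. For real $|\zeta|\le c$ its oscillation in $q$ is at least $1/2$, by the definition of $\eta$. So Lemma \ref{lem:period} applies to $U(\zeta,\cdot)$ with uniform constants. Let $\VV(\zeta)$ be the corresponding set of critical values.

The orbits are components of the curves $P^2+U=e$ with $e=O(1)$. Since $F'_p=2wP/z'_P$, for $k\in\mR^n$ we have
\begin{equation}\label{phik}
 \phi_k(\zeta,e):=w\langle k,\rho\rangle=\oint\Psi_k\frac{dq}P,\qquad \Psi_k=\tfrac12\langle k,\omega+F'_y\rangle\,z'_P .
\end{equation}
Here $F'_y=\zeta+O(\ell|z|+\kappa)$. At $P=0$ we have $z=O(\sqrt m)$. Therefore
\begin{equation}\label{Fy}
 F'_y=\zeta+O(\sqrt m),\qquad F'_y\big|_{P=0}=\zeta+O(m).
\end{equation}

\medskip
{\bf(c) Non-degeneracy.} Put $\delta=C_3m$ with a large $C_3$. We remove the points with $\dist(e,\VV(\zeta))<\delta$. By Lemma \ref{lem:period}(i) their measure is at most $Cw\delta^{1/2+\gamma}\le C\kappa m^\gamma$.

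We cover the remaining parameters $(\zeta,e)$, with bounded overlap, by balls $O$ of radius $c\delta$ centered at remaining points $(\zeta_0,e_0)$. By Lemma \ref{lem:period}(ii), for small $c$ the orbits over $O$ form a bounded number of smooth families, and $|F'_p|+|F'_q|\ge\kappa^C$ on them. Fix one family. We define a Euclidean norm on $\mR^n$ by
$$
 \|k\|_O^2=\langle k,\omega+\zeta_0\rangle^2+\delta^2\langle k,k\rangle .
$$
By (\ref{Fy}), $|\Psi_k|\le C\delta^{-1/2}\|k\|_O$ in the complex ball $4O$. Integrating over the fixed $q$-contour from Lemma \ref{lem:period}(ii), we see that $\phi_k$ is holomorphic in $4O$ and
\begin{equation}\label{phiup}
 |\phi_k|\le C\delta^{-1}\|k\|_O .
\end{equation}

Given $k\ne0$, choose a real point $(\zeta_1,e_0)\in\frac14O$ such that $|\langle k,\omega+\zeta_1\rangle|\ge c\|k\|_O$. This constant $c$ does not depend on $C_3$, while $m|k|\le\|k\|_O/C_3$. So for large $C_3$ the second relation (\ref{Fy}) shows that at $\zeta=\zeta_1$, $P=0$ the function $\Psi_k$ has constant sign and $|\Psi_k|\ge c\|k\|_O$.

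Since $\#\VV(\zeta_1)\le C$, there is a point $(\zeta_1,e_1)\in\frac12O$ with $\dist(e_1,\VV(\zeta_1))\ge c\delta$. We apply Lemma \ref{lem:period}(iii) at this point, with $c\delta$ in place of $\delta$, and obtain
$$
 \max_O|\partial_e\phi_k|\ge\|k\|_O\exp(-\log^C(1/\delta))\qquad\mbox{for all }k .
$$
Now we rescale $O$ to the unit ball and apply Lemma \ref{lem:wronski} to the functions $\delta^3\partial_e\phi_k$, where $k$ runs over a basis orthonormal for $\|\cdot\|_O$. Outside a subset of $O$ of relative measure $\delta^2$ we get, with a new $C$,
\begin{equation}\label{philow}
 \max_{1\le|{\bf j}|_1\le n}|\partial^{\bf j}\phi_k|\ge\|k\|_O\exp(-\log^C(1/\delta))\qquad\mbox{for all }k .
\end{equation}
Since $\oint dq/P\le C\delta^{-1/2}$, the orbits excluded here in all the balls fill a measure at most $Cw\delta^{3/2}\le C\kappa m$.

Finally, let $|(k,k_0)|=1$. If $\|k\|_O\ge w\delta^2$, then by (\ref{phik}) and (\ref{philow}) some derivative of $\langle k,\rho\rangle+2\pi k_0$ of order at most $n$ exceeds $\exp(-\log^C(1/\delta))$. Otherwise $|k|\le w\delta<1$, so $|k_0|=1$. In this case (\ref{phiup}) gives $|\langle k,\rho\rangle|\le C\delta$, and $|\langle k,\rho\rangle+2\pi k_0|\ge1$. This proves (\ref{russ}). \qed

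\subsection{Proof of Proposition \ref{prop:model}}

We eliminate $x$ from $H_0+\eps(\cos q+V)$ up to order $\eps^9$ by the classical perturbation theory. Only finitely many divisors $\langle l,\xi\rangle+jy_1$, $l\ne0$, appear. Choose a small $\hat y^0$ with rationally independent components. For some $\varrho_1>0$ these divisors are separated from zero in the complex domain $|y-y^0|<2\varrho_1$, $\re p>1/8$. We obtain a symplectic change $\Phi=\mathrm{id}+O(\eps)$, analytic in $\eps$, which gives (\ref{model}) without the term containing $W$.

Fix a narrow open cone about a direction $l$ with $l_1>0$ and $p_l(y^0)=2$. Let $\LL$ be the set of primitive vectors in this cone with $|l|\le\theta L$, where $\theta>0$ is small. Then $\#\LL\ge cL^n$.

With $W$ fixed, let $W_1$ be the Taylor polynomial of degree 9 in $\eps$ of $W\circ\Phi^{-1}$. It is rational in $Y$ and a trigonometric polynomial in $X$. Its harmonics in $x$ differ from vectors of $\pm\LL$ by bounded vectors. We delete from $\LL$ the vectors with $|l|\le\theta L/2$. Then still $\#\LL\ge cL^n$, and $\langle W_1\rangle_x=0$.

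Let $W_2$ be the Taylor polynomial of $W_1$ in $y-y^0$ of degree $[\theta L]$. For $|y-y^0|<\varrho_1$ and $p,X$ in the domain of the norm $\|\cdot\|$ we have $|W_1|\le C^{\theta L}$. By the Cauchy estimates $\|W_2\|\le(C/\varrho_1)^{\theta L}\le\eps^{-1/4}$ if $\theta$ is small. After that we choose $\varrho$ so small that
$$
 |W_2-W_1|\le(C\varrho/\varrho_1)^{\theta L}\le\eps^{10}\qquad\mbox{for }|y-y^0|<3\varrho .
$$
The function $\widetilde H_1=H_1+\eps^{1/2}\sigma W_2$ belongs to $\XX$ by Runge's theorem in the variable $p$. Since $W_2\circ\Phi=W+O(\eps^9)$ in $C^2$ on the real domain, we obtain (\ref{model}). \qed

\subsection{Proof of Proposition \ref{prop:jumps}}

On a regular segment $\Delta<\lambda^2$ implies $|\sin q|\ge\lambda$. So each strip $|p-p_l|<\lambda^2$ is traversed monotonically with speed at least $\lambda/2$. A window lasts $\tO(\eps^{0.4})$ and contains one crossing. On a part of a gap of duration $\tO(1)$
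\begin{equation}\label{intD}
 \int\Delta^{-j}\,d\tau\lesssim\eps^{-0.4(j-1)},\qquad j=2,3,4 .
\end{equation}
By (\ref{slow}), for $|k|\le CL$
\begin{equation}\label{phase}
 \eps\langle k,x\rangle'=\langle k,\xi\rangle+\tO(\eps^2),\qquad \langle k,\xi\rangle'=k_1\sin q+\tO(\eps^{1/2}).
\end{equation}

{\it Windows.} In the $i$-th window, which belongs to a resonance $l$, (\ref{phase}) gives
$$
 \langle l,x(\tau)\rangle=\langle l,x(\tau_i)\rangle+\frac{l_1\sin q(\tau_i)}{2\eps}(\tau-\tau_i)^2+\tO(\eps^{0.2}).
$$
The window extends at least $\eps^{0.4}/2$ to each side of $\tau_i$. By the formula for the Fresnel integral
\begin{equation}\label{fresnel}
 \sigma\eps^{-1/2}\int\exp({\rm i}\langle l,x\rangle)\,d\tau=a_i\exp({\rm i}\theta_i)+\tO(\eps^{0.1}).
\end{equation}
Over any subinterval this expression is $O(a_i)$. For the other harmonics it is $\tO(\eps^{1/2})$, by one integration by parts. So $b$ jumps by $a_i\cos\theta_i+\tO(\eps^{0.1})$.

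\smallskip
{\it Gaps.} The operator $D_0+D_1$ is the derivative along the flow of $H_0+\eps\cos q$. By (\ref{chi}), $(D_0+D_1)\chi=\eps^{3/2}\sigma W+\tO(\eps^5)$. So in the adiabatic variables the Hamiltonian is
\begin{equation}\label{adiab}
 H_0+\eps\cos q+\eps^2G+R_2+R_3,\qquad R_2=\tfrac12\{\eps^{3/2}\sigma W,\chi\}\lesssim\frac{\eps^3}{\Delta^2},\qquad R_3\lesssim\frac{\eps^{7/2}}{\Delta^2}.
\end{equation}
Indeed, the largest terms of $R_3$ are $\eps^2\{G,\chi\}$ and the cubic term, which is $\tO(\eps^{9/2}/\Delta^4)$. Derivatives of $R_2$, and those of $R_3$ up to order two, obey the rule stated after (\ref{chi}).

By (\ref{intD}) the adiabatic variable $b$ changes in a time $\tO(1)$ by $\tO(\eps^{0.6})$. It differs from the original $b$ by $\tO(\eps^{1/2}/\Delta)=\tO(\eps^{0.1})$. Since $i_*\lesssim1$, induction gives $b=S_i+\tO(\eps^{0.1})$ after the $i$-th window. Consequently, after $\tau_i$ and up to the next crossing,
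\begin{equation}\label{free}
 q=q(\tau_i)+S_i(\tau-\tau_i)+\tO(\eps^{0.1}),\qquad S_ip+\cos q=\mathrm{const}+\tO(\eps^{0.1}).
\end{equation}
If $q$ advanced by $2\pi-\lambda/2$ without a crossing, then by (\ref{free}) the difference $p-p_l$ would have changed its sign, which is impossible. Similarly, by the definition of $\SSS$ the first crossing occurs before $q=\pi$. In particular all gaps have bounded duration, which justifies the use of (\ref{intD}).

Suppose that $b$ falls below $1/3$. Consider a preceding interval on which it passes from $1/2$ to $1/3$ and stays below $1/2$. By (\ref{ai}) this interval contains at least $c\sigma^{-1/4}\gg\#\LL$ crossings. Between consecutive zeros of $\sin q$ each resonance is crossed at most once. So the interval contains two consecutive zeros of $\sin q$. Between them $p$ changes by at least $4-o(1)$. This contradicts $|p-2|\le1.65$. \qed

\subsection{Proof of Proposition \ref{prop:phases}}

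Let $\delta$ denote the derivative with respect to the parameter on the circle, at fixed $\tau$. We consider a point with $d_i>1$ and put
$$
 J=\delta x,\qquad \Pi=\delta\xi/\eps,\qquad Q=\delta q/\eps,\qquad Z=\delta y_1/\eps^2 .
$$
For the Hamiltonian $H_0+\eps\cos q$ the variational equations are
\begin{equation}\label{var0}
 J'=\Pi,\qquad \Pi_1'=Q\cos q,\qquad \Pi_2'=\dots=\Pi_n'=0,\qquad Q'=Z,\qquad Z'=0 .
\end{equation}

{\bf(a) Gaps.} We use the adiabatic variables. The remaining terms of (\ref{adiab}) add to (\ref{var0}) the term $-\langle\Theta,J\rangle$ in the equation for $Z$, where $\Theta=\eps^{-3}\partial_{x_1}\partial_xR_2$, and further terms with coefficients $\tO(\eps\Delta^{-3}+\eps^{1/2}\Delta^{-2})$. By (\ref{intD}) the latter coefficients have $L^1$-norm $\tO(\eps^{0.1})$. We may evaluate $\Theta$ at the original variables, since the error $\tO(\eps^{3/2}\Delta^{-4})$ has the same property.

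The function $\Theta$ is not small, but it oscillates. It is a sum of $\tO(1)$ terms $c_k\exp({\rm i}\langle k,x\rangle)$ with $k_1\ne0$, $c_k\lesssim\Delta^{-2}$ and $c_k'\lesssim\Delta^{-3}$. Let $\Theta_1$ be its primitive which vanishes at a moment when $\Delta\ge\lambda^2$; in the initial gap we take $\tau=0$. We apply van der Corput's second derivative test with the phase $\eps^{-1}\int\langle k,\xi\rangle\,d\tau$, using (\ref{phase}).

On the middle part of the gap, where $\Delta\ge\lambda^2$, we first remove the moments with $|\sin q|\le\eps^{1/3}$. Both they and the rest contribute $\tO(\eps^{1/3})$. On the end parts $|\sin q|\ge\lambda$ and $\Delta$ is monotone. Thus
$$
 \Theta_1\lesssim\eps^{1/3}+\eps^{1/2}\Delta^{-2},\qquad \int|\Theta_1|\,d\tau\lesssim\eps^{0.1}.
$$
We replace $Z$ by $Z+\langle\Theta_1,J\rangle$. After this all additional coefficients have $L^1$-norm $\tO(\eps^{0.1})$. By Gronwall's inequality the transition matrix differs from that of (\ref{var0}) by $\tO(\eps^{0.1})$.

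In the gap after $\tau_j$ this matrix takes the unit vector in the $Z$-direction to a bounded vector with $J=(g_j,0,\dots,0)+\tO(\eps^{0.1})$, where
$$
 g_j=\int_{\tau_j}^{\tau_{j+1}}(\tau_{j+1}-\tau)(\tau-\tau_j)\cos q\,d\tau .
$$
Write $q(\tau_j)=\bar q-h$ and $q(\tau_{j+1})=\bar q+h$, so that $c\lambda^2\le h\le\pi$. By (\ref{free})
$$
 g_j=4S_j^{-3}(\sin h-h\cos h)\cos\bar q+\tO(\eps^{0.1}),\qquad \sin h-h\cos h\ge ch^3 .
$$
Let $l$ and $k$ be the resonances crossed at $\tau_j$ and $\tau_{j+1}$. At the moment when $q=\bar q$, (\ref{free}) gives $|p-\frac12(p_l+p_k)|\le C|\cos\bar q|+\tO(\eps^{0.1})$. Since $d\ge1$, we get $|\cos\bar q|\ge c\lambda^2$. Hence $1/g_j\lesssim1$.

In the norm $|\delta X|+|\delta Y|/\Delta$ the differential of the adiabatic change is $\mathrm{id}+\tO(\eps^{3/2}/\Delta^2)$. Consider a vector of norm $\tO(1)$ at an end of a gap. The passage between the original variables and those used above, including the correction of $Z$, changes its components $J,\Pi,Q,Z$ respectively by
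\begin{equation}\label{switch}
 \tO(\eps^{0.7}),\qquad \tO(\eps^{0.1}),\qquad \tO(\eps^{-0.3}),\qquad \tO(\eps^{-0.9}).
\end{equation}

{\bf(b) Windows.} Here we use the original variables. Let $\JJ_j$ be the value of $J_1$ at the entrance to the $j$-th window. We claim that for $j\le i$, after division by $\JJ_j$, we have at this entrance
\begin{equation}\label{cone}
 J_2,\dots,J_n\lesssim\eps^{0.1},\qquad \Pi\lesssim1,\qquad Q\lesssim\eps^{-0.3},\qquad Z\lesssim\eps^{-0.9}.
\end{equation}
For $j=1$ this follows from (a), which also gives $\JJ_1=1+\tO(\eps^{0.1})$.

In a window, up to terms with coefficients $O(\eps)$, equations (\ref{var0}) are modified only as follows:
$$
 Z'=-\sigma\eps^{-3/2}(W_{xx}J)_1,\qquad \Pi_k'=-\sigma\eps^{-1/2}(W_{xx}J)_k,\quad k\ge2 .
$$
Assume (\ref{cone}). As long as $|J|\le2$, successive integrations over a time $\tO(\eps^{0.4})$ give
\begin{equation}\label{window}
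 Z\lesssim\eps^{-1.1},\qquad Q\lesssim\eps^{-0.7},\qquad \Pi\lesssim\eps^{-0.3},\qquad \int|J'|\,d\tau\lesssim\eps^{0.1}.
\end{equation}
So these bounds hold in the whole window. The primitive of $W_{xx}$ is $\tO(\eps^{1/2})$. Integrating by parts and using (\ref{fresnel}), we find at the exit
$$
 Z=-\eps^{-1}\big(l_1a_j\sin\theta_j+\tO(\eps^{0.1})\big),
$$
while all other components are $\tO(\eps^{-0.7})$. By (\ref{switch}) this remains true in the variables of the next gap.

For $j<i$ we have $|\sin\theta_j|\ge\lambda^2$. So (a) gives (\ref{cone}) at the next entrance, and
\begin{equation}\label{growth}
 \JJ_{j+1}=-\eps^{-1}l_1a_jg_j\sin\theta_j\;\JJ_j\,\big(1+\tO(\eps^{0.1})\big).
\end{equation}
The exponents hidden in (\ref{cone}) do not grow with $j$. Indeed, the direction of the vector at the exit is $\eps^{0.2}$-close to the $Z$-axis, and only this is used to obtain (\ref{cone}) at the next step.

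\medskip
{\bf(c) Distribution of the phase.} The crossings are transversal. By (a), (\ref{window}) and (\ref{growth}), the derivatives $\delta p,\delta q,\delta\hat y$ on $[0,\tau_i]$ and $\delta\tau_j$, $j\le i$, are $\tO(\eps^{0.3}|\JJ_i|)$. At a crossing $\langle l,x\rangle'=\tO(\eps)$ by (\ref{phase}). So the derivative of $\theta_j$ along the circle equals $l_1\JJ_j(1+\tO(\eps^{0.1}))$.

Consider a component of the open set $\{d_i>1\}$. On it the sequence of crossed resonances is constant and $\theta_i$ is strictly monotone. As functions of $\theta_i$, the quantities $d_i$, $v_i$ and $a_j,\theta_j,g_j$ $(j<i)$ have Lipschitz constants $\tO(\eps^{0.3})$.

We divide the component into intervals on which $\theta_i$ changes by $2\pi$, and at most one shorter end interval. The product of the relations (\ref{growth}) has $\tO(1)$ factors. So on each interval the derivative of $\theta_i$ is constant up to a factor $1+\tO(\eps^{0.1})$.

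Averaging over $\vartheta$ replaces ${\bf1}_{i\le I}$ by the weight $\min\{1,(d_i-1)_+\}$. On each interval this weight and $v_i$ are constant up to $\tO(\eps^{0.3})$. This gives the required identity on each full interval, with an error $\tO(\eps^{0.1})$ times its length.

At an endpoint of the component the limiting segment is regular, and by Proposition \ref{prop:jumps} the inequalities for $b$ are strict. So $d_i=1$ there, and the weight on the end interval is $\tO(\eps^{0.3})$. If the component is the whole circle, the increment of $\theta_i$ is a multiple of $2\pi$ and there is no end interval. It remains to sum over the intervals. \qed

\section{Further technical statements}\label{sec:tech}

We use the Remez inequality for analytic functions (see \cite{Bru,NSV}) in the following form. Let $O$ be a real ball, and let $f$ be holomorphic with $|f|\le1$ in the concentric complex ball $2O$. If $|f|\le\epsilon$ on a subset of $O$ of relative measure $\varrho$, then
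\begin{equation}\label{remez}
 \max_O|f|\le C\epsilon^{c/\log(2/\varrho)} .
\end{equation}
The constants depend only on the dimension.

\subsection{Lemma on the radius $r_0$}

\begin{lem}\label{lem:radius}
If the cube $\Xi$ is small, a function $r_0$ as in Section \ref{sec:prel}(c) exists.
\end{lem}

{\it Proof}. We begin with the Bautin ideal argument, see \cite{FY}. Let $u_j(\xi)$ be the real Fourier coefficients of $u$. Finitely many of them, $u_1,\dots,u_{j_0}$, generate the ideal of all their germs at the center of $\Xi$. By H.~Cartan's theorem \cite{Her}, there is a small polydisc in which each bounded holomorphic function with germ in this ideal is a combination of the generators, with coefficients bounded by a constant times its norm. The norms of $u_j$ decay exponentially. Therefore $|u(\xi,q)|\le C\max_{j\le j_0}|u_j(\xi)|$ in this polydisc for $|\im q|<s$. For real $\xi$ the right-hand side is at most $C\eta(\xi)$.

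Let $\phi$ be one of the functions $\AAA,u_1,\dots,u_{j_0}$, not identically zero, and let $d$ be its order at the center. The case $d=0$ is trivial. Otherwise we choose finitely many real directions $v$ on which the leading form of $\phi$ does not vanish, such that for each $j\le d$ the operators $\partial_v^j$ span all derivatives of order $j$.

By the Weierstrass preparation theorem, on each line of direction $v$ the function $\phi$ is a unit times a monic polynomial of degree $d$. Let $D(\xi)$ be the smallest distance from $\xi$ to the roots on these lines through $\xi$. Then
$$
 |\partial^{\bf j}\phi(\xi)|\le C|\phi(\xi)|D^{-|{\bf j}|_1}\quad(|{\bf j}|_1\le d),\qquad |\phi(\xi)|\ge cD^d .
$$
Taylor's formula gives $|\phi(\xi+h)-\phi(\xi)|\le|\phi(\xi)|/2$ for complex $|h|\le cD$. So $D$ is comparable with the distance to the complex zero set of $\phi$. By Fubini's theorem $\mu\{D\le t\}\le Ct$. It remains to put $r_0=c\min\{1,\dist(\xi,Z)\}$, where $Z$ is the union of these zero sets. \qed

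\subsection{Lemma on the periods of a pendulum}

Let $U(q)$ be real-analytic and $2\pi$-periodic, with
$$
 |U|\le K\ \mbox{ for }|\im q|<s,\qquad \max_\mT U-\min_\mT U\ge1/2\qquad(K\ge1\ge s).
$$
Let $\VV$ be the set of values of $U$ at its critical points in $|\im q|\le s/2$. In this subsection the constants depend only on $K$ and $s$. Part (iii) below plays the role of the twist theorem of \cite{BC}, but it needs no information on the type of the critical points.

\begin{lem}\label{lem:period}
Let $\delta$ be small.

{\rm(i)} We have $\#\VV\le C$. For some $\gamma\in(0,1)$ the area of the real set $\{\dist(P^2+U(q),\VV)\le\delta\}$ is at most $C\delta^{1/2+\gamma}$.

{\rm(ii)} Let $e_0\in[-K,K]$ and $\dist(e_0,\VV)\ge\delta$. Then $|P|+|U'|\ge c\delta$ on the real set $|P^2+U-e_0|\le\delta/4$. Each real component $\Gamma$ of the curve $P^2+U=e_0$ is homotopic on the complex curve to a contour on which $\delta/2\le|P|^2\le2K$, $|\im q|\le s/2$ and $\oint|dq|\le C$.

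{\rm(iii)} In addition, let $\Psi(P,q)$ be real-analytic and periodic in $q$, let $|\Psi|\le1/\delta$ for $|P|^2<10K$, $|\im q|<s$, and let $\Psi(0,q)\ge1$ for real $q$. Put $\phi(e)=\oint\Psi\,dq/P$, where the integral is taken over the component of $P^2+U=e$ which continues $\Gamma$. Then
$$
 \max_{e\in[e_0-\delta^2,\,e_0+\delta^2]}|\phi'(e)|\ge\exp(-\log^C(1/\delta)).
$$
\end{lem}

{\it Proof}. Our potentials form a normal family with no constant limits. So $\#\VV\le C$ by Hurwitz's theorem. For the same reason there is $\varrho_0\in(0,1)$ with the following property: for any disc $D$ of radius $\varrho_0$, the components of $U^{-1}(D)$ which meet $\mR$ have diameter less than $s/4$. Otherwise a limit function would be constant on a continuum. These components are mapped onto $D$ properly. Over a smaller disc free of $\VV$ they split into univalent copies of this disc.

(i) Inequality (\ref{remez}), applied along a chain of intervals, gives $\mu\{q:|U-v|\le t\}\le Ct^c$ for all real $v$. The area of $\{|P^2+U-v|\le\delta\}$ is at most $C\int\delta\,(|U-v|+\delta)^{-1/2}dq$. We split this integral at $|U-v|=\sqrt\delta$ and obtain $C(\delta^{1/2+c/2}+\delta^{3/4})$.

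(ii) The inverse branches of $U$ over the disc $|v-e_0|<\delta$ have bounded range. So $|U'|\ge c\delta$ at real points where $|U-e_0|\le\delta/2$. This gives the first assertion. For a rotation the contour is $\Gamma$ itself. For an oscillation with turning points $q_-<q_+$, the set $\{U\le e_0-\delta/2\}$ in $[q_-,q_+]$ is an interval. We traverse it twice and close the path by the lifts of the circle $|v-e_0|=\delta/2$ around $q_\pm$.

(iii) We find a level $e_1$ near a separatrix with $|\phi'(e_1)|\ge1$. Then we carry this information back to $e_0$ by analytic continuation.

\smallskip
{\it Step 1: the level $e_1$.} For a rotation we take $e_1=\max U+\delta^3$. Since $\Psi/P-\Psi(0,q)/P$ is holomorphic,
$$
 |\phi'(e_1)|\ge\frac12\int\frac{dq}{|P|^3}-\frac C\delta\int\frac{dq}{|P|}\ge c\delta^{-3}-C\delta^{-5/2}\ge1 .
$$

For an oscillation we put $\psi(P^2,q)=\Psi(P,q)+\Psi(-P,q)$. Then
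$$
 \phi(e)=\int_{q_-(e)}^{q_+(e)}\frac{\psi(e-U,q)}{\sqrt{e-U}}\,dq .
$$
We increase $e$ from $e_0$ up to the first value $e_*$ at which $\min_\pm|U'(q_\pm)|=\delta^3$. It exists, and $e_0+\delta/2\le e_*<\max U$. Consider the Abel transform
$$
 \Phi(v)=\int_{e_0}^v\frac{\phi(e)\,de}{\sqrt{v-e}}
 =\int_{q_-(v)}^{q_+(v)}dq\int_{\theta_0}^1\frac{\psi((v-U)\theta,q)}{\sqrt{\theta(1-\theta)}}\,d\theta,\qquad \theta_0=\frac{(e_0-U)_+}{v-U}.
$$
We differentiate the second expression at $v=e_*$. The dependence of $\psi$ on $v$ contributes $O(1/\delta)$, and that of $\theta_0$ contributes $O(\delta^{-1}(v-e_0)^{-1})$. Hence
$$
 \Phi'(e_*)=\pi\sum_\pm\frac{\psi(0,q_\pm)}{|U'(q_\pm)|}+O(\delta^{-2})\ge\delta^{-3}.
$$
By (ii), $|\phi(e_0)|\le C\delta^{-3/2}$. If $|\phi'|\le1$ on $[e_0,e_*]$, the first expression would give $\Phi'(e_*)=O(\delta^{-2})$. So $|\phi'(e_1)|\ge1$ for some $e_1\in[e_0,e_*]$.

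In both cases let $\Upsilon$ be the interval with the ends $e_0$ and $e_1$. For $e\in\Upsilon$ the contour from (ii) can be built with $\delta^7$ in place of $\delta/2$, because the inverse branches at the turning points exist on discs of radius $c\delta^6$. Hence $\phi$ is holomorphic and bounded by $\delta^{-C}$ in the disc of radius $\delta^7/2$ about $e$. Also $\oint|dq/P|\le\delta^{-C}$ on the real curve.

\smallskip
{\it Step 2: analytic continuation.} Let $D$ be a disc of radius $\varrho_0$ centered in $[-K,K]$. Let $\mathcal U$ be the union of the components of $U^{-1}(D)$ which meet $\mR$. Take $e\in\frac12D\setminus\VV$ and put $d=\min\{\dist(e,\VV),\varrho_0/2\}$. For $|\tilde e-e|\le d/10$ the map
$$
 v\mapsto v+(\tilde e-e)(1-2|v-e|/d)_+
$$
takes $e$ to $\tilde e$. It differs from the identity by a $\frac15$-Lipschitz map supported in $|v-e|\le d/2$. We lift it to $\mathcal U$ by the univalent branches of $U^{-1}$ and extend the lift by the identity.

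The lift carries any cycle on $P^2+U=e$ which lies over $\mR\cup\mathcal U$ continuously to a cycle of the same kind on $P^2+U=\tilde e$. This gives the analytic continuation of $\phi$. By Koebe's distortion theorem $|dq|$ changes by a bounded factor, and $|P|$ does so by the Lipschitz bound. Thus one such step multiplies $\oint|dq/P|$ by at most an absolute constant. After $O(\log(1/\delta))$ steps in $\frac12D$, starting from a point of $\Upsilon$, we still have $|\phi|\le\delta^{-C}$.

\smallskip
{\it Step 3: a short chain.} For $e\in\Upsilon$ let $x$ be the nearest point of $\re\VV$, and let $t=|e-x|$. By Steps 1 and 2, $|\phi'|\le\delta^{-C}$ in the disc of radius $c(t+\delta^7)$ about $e$. We divide $\Upsilon$ into $O(1)$ intervals on which $x$ and the sign of $e-x$ are constant and one of the following holds.

(A) Either $t\le\delta^7$, or $t\ge\varrho_0/100$, or $t$ is within a factor 10 of $|v-x|$ for a fixed $v\in\VV$. Such an interval is covered by $O(1)$ of the discs above, with halved radii.

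(B) The number $t$ runs over $[t_1,t_2]\subset[\delta^7,\varrho_0/100]$, and the annulus $t_1/10<|v-x|<10t_2$ is free of $\VV$.

In case (B) we put $e=x\pm\exp z$. Consider the disc in the $z$-plane with the diameter $[\log t_1-1,\log t_2+1]$. Its radius is $O(\log(1/\delta))$, and on it $\dist(e,\VV)\ge|e-x|/2$. So each of its points is reached in $O(\log(1/\delta))$ steps, and the continuation of $\phi'$ is bounded there by $\delta^{-C}$. The segment $[\log t_1,\log t_2]$ is covered by $O(\log\log(1/\delta))$ intervals whose doubled discs lie in this disc. Their lengths grow geometrically from the ends to the middle.

Thus $e_0$ is joined to $e_1$ by a chain of $O(\log\log(1/\delta))$ intervals, in the variable $e$ or $z$. We may assume that neighbors overlap in a fixed proportion of their lengths. On each doubled disc $|\phi'|\le\delta^{-C}$. Suppose that $|\phi'|\le\epsilon<1$ for $|e-e_0|\le\delta^2$. We apply (\ref{remez}) to the first interval with $\varrho=c\delta^2$, and to the others with $\varrho=c$. This gives
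$$
 1\le|\phi'(e_1)|\le\delta^{-C}\epsilon^{\log^{-C}(1/\delta)},
$$
and (iii) follows. \qed

\subsection{Lemma on Wronskians}

This is a quantitative version of the classical criterion of linear independence.

\begin{lem}\label{lem:wronski}
Let $O$ be the unit ball in $\mR^N$. Let $\phi=(\phi_1,\dots,\phi_n)$ be real-analytic, with $|\phi|\le1$ in the complex ball $3O$. Suppose that $\max_O|\langle k,\phi\rangle|\ge|k|\exp(-Q)$ for all $k\in\mR^n$, where $Q\ge2$. Then outside a subset of $O$ of relative measure $\exp(-Q)$
$$
 \max_{|{\bf j}|_1<n}|\partial^{\bf j}\langle k,\phi\rangle|\ge|k|\exp(-Q^C)\qquad\mbox{for all }k\in\mR^n .
$$
\end{lem}

{\it Proof}. We construct multi-indices ${\bf j}_1=0,{\bf j}_2,\dots,{\bf j}_n$ with $|{\bf j}_a|_1<a$ such that the determinants $W_r=\det(\partial^{{\bf j}_a}\phi_b)_{a,b\le r}$ satisfy $\max_O|W_r|\ge\exp(-Q^C)$. For $r=1$ this is the hypothesis.

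Let it hold for some $r<n$. Then $|W_r|\ge\exp(-Q^C)$ on a ball $O'\subset O$ of radius $\exp(-Q^C)$. On $O'$ we define $k(z)=(k_1,\dots,k_r,1,0,\dots,0)$ by the equations $\langle k,\partial^{{\bf j}_a}\phi\rangle=0$, $a\le r$. Differentiating them, we get
$$
 \langle\partial_bk,\partial^{{\bf j}_a}\phi\rangle=-\langle k,\partial_b\partial^{{\bf j}_a}\phi\rangle=-W^{a,b}/W_r .
$$
Here $W^{a,b}$ is the determinant $W_{r+1}$ whose last row corresponds to $\partial_b\partial^{{\bf j}_a}$.

Suppose that all $|W^{a,b}|\le\epsilon$ on $O$. Then $|k'|\le\epsilon\exp(Q^C)$ on $O'$. Since $\langle k(z),\phi(z)\rangle=0$, for the center $z_0$ of $O'$ we obtain $|\langle k(z_0),\phi\rangle|\le\epsilon\exp(Q^C)$ on $O'$. As $|k(z_0)|\ge1$, the hypothesis and (\ref{remez}) give $\epsilon\ge\exp(-Q^C)$ with a larger $C$. This completes the induction.

By (\ref{remez}), $|W_n|\ge\exp(-Q^C)$ outside a set of relative measure $\exp(-Q)$. It remains to apply Cramer's rule. \qed

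\end{document}
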